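\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bu}{\mathbf u}
\newcommand{\p}{\partial}

\title{Arithmetic and dispersive selection rules\\
for monomial Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the monomial Hamiltonians $H=\int dx\,\pi^r\phi'^s$ with integer
exponents $r,s\ge2$. There are infinitely many monomial charges exactly when
$r=s$ or $r(r-1)s(s-1)$ is not a square, and the remaining pairs are
parametrized by Chebyshev polynomials.

We then decide which of these models are dispersionless limits of integrable
dispersive equations. For $r=s$ the derivative nonlinear Schr\"odinger hierarchy
provides such an equation. For $r\ne s$ we prove that no differential equation
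of any order, no lattice of finite range and no formal series with algebraic
coefficients does so: if its dispersion relation is nonlinear, it does not have
even one higher symmetry. This settles the completion problem for the recently
proposed Pell model $(r,s)=(2,3)$ in these classes. The argument for
differential and lattice equations also applies to the isothermal gas.
\end{abstract}

\noindent\textbf{Keywords:} Hamiltonian system, Liouville integrability,
dispersionless systems, Pell equation, dispersive deformation, derivative
nonlinear Schr\"odinger equation, Bessel functions.

\section{Introduction}

Integrability asks much less of a dispersionless field theory than of a
dispersive one. For a hyperbolic system of hydrodynamic type with two fields,
the conserved densities solve a single linear equation of second order, so there
are always infinitely many of them \cite{Tsarev,OlverNutku}. Terms with higher
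derivatives usually destroy all but a few. The equations for which they survive,
such as the derivative nonlinear Schr\"odinger equation (DNLS)
\cite{KaupNewell}, are rare.

Aydogmus and Mullahasanoglu \cite{AM} recently studied the Hamiltonians
$H=\int dx\,\pi^r\phi'^s$ and reduced the conservation of a monomial charge to a
condition on its exponents. For $(r,s)=(2,2)$ they obtained the dispersionless
DNLS. For $(r,s)=(2,3)$ they found an infinite commuting family labelled by the
solutions of a Pell equation. They left two questions open. Which pairs $(r,s)$
have infinitely many monomial charges? Does the Pell model have an integrable
dispersive completion?

Existing results do not decide the second question. The symmetry approach
classifies systems of second order \cite{MSY}, and it has recently been extended
to polynomial systems of any odd order with constant diagonal leading part
\cite{MNW}. A completion need not have either form. Dubrovin's perturbative
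approach \cite{Dubrovin} allows general terms but proceeds order by order. At
second order it finds no obstruction, since every genuinely nonlinear
two-component Hamiltonian system has dispersive perturbations that are
integrable to that order \cite{Yang}.

Here we answer both questions for all positive integer exponents. The first
answer is an application of classical facts on Pell equations. The second is our
main result. For $(r,s)\neq(1,1)$, an integrable dispersive completion of finite
order exists if and only if
\[
 r=s\qquad\text{or}\qquad \min(r,s)=1 .
\]
In all other cases a completion with a nonlinear dispersion relation has no
higher symmetry, and if it is Hamiltonian then every Pell charge other than the
Hamiltonian and the momentum is lost. We assume no bound on the order, no form
for the leading terms, and no Lax pair or Hamiltonian structure. Lattices and
formal series with algebraic coefficients are also covered.

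The proof uses the dispersion relation of small waves on a constant background.
Its branches are the Miura invariants of Arsie and Lorenzoni \cite{AL}. Shaykin
and Kamchatnov \cite{SK,KS,Kamchatnov}, extending an equation of El \cite{El},
introduced a compatibility condition for the wave number of a packet, called
asymptotic integrability. We derive this condition from the existence of one
symmetry. We then show that for a monomial model with $r\ne s$ it forces
logarithms into the coefficients and Bessel functions into a scaling limit of
the dispersion relation.

Section~\ref{sec:frame} fixes the conventions and the classes of completions.
Section~\ref{sec:arith} solves the arithmetic problem, and
Section~\ref{sec:exist} gives the completions that exist.
Section~\ref{sec:disp} proves the obstruction and states the classification.
Section~\ref{sec:concl} discusses its scope.

\section{Liouville integrability and dispersive completions}
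\label{sec:frame}

Put $u=\pi$ and $v=\phi'$. The canonical bracket and Hamilton's equations read
\begin{equation}
 \{F,G\}=\int dx\left(\frac{\delta F}{\delta u}\,\p_x\frac{\delta G}{\delta v}
 +\frac{\delta F}{\delta v}\,\p_x\frac{\delta G}{\delta u}\right),\qquad
 u_t=\p_x\frac{\delta H}{\delta v},\quad v_t=\p_x\frac{\delta H}{\delta u},
 \label{bracket}
\end{equation}
where integrals of total derivatives are set to zero. The charges with densities
$f(u,v)$ and $h(u,v)$ commute exactly when the form $f_u\,dh_v+f_v\,dh_u$ is
closed, that is, when
\begin{equation}
 f_{uu}h_{vv}=f_{vv}h_{uu}.
 \label{wave}
\end{equation}
This criterion is classical, and monomials belong to the separable Hamiltonians
of \cite{OlverNutku}. We write $I_{i,j}=\int dx\,u^iv^j$ and call the flow of
$I_{r,s}$ the $(r,s)$ model.

Let $\bu=(u,v)$, and give $\bu_k=\p_x^k\bu$ the degree $k$. A \emph{flow} is a
formal series
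\begin{equation}
 \bu_t=X=X_1+X_2+X_3+\cdots,\qquad X_1=\mathcal A(\bu)\,\bu_x ,
 \label{flow}
\end{equation}
where $X_d$ is a polynomial of degree $d$ in $\bu_1,\bu_2,\dots$ with
coefficients in the ring $\cO$ of analytic functions on a small polydisc. We
shrink the polydisc when necessary. Rescaling $x$ and $t$ by $\epsilon$ puts the
usual factor $\epsilon^{d-1}$ in front of $X_d$. We call $X$ a
\emph{completion} of $X_1$. A \emph{symmetry} of $X$ is a flow $Y$ that commutes
with it. The symmetry is \emph{trivial} if $Y=\alpha\bu_x+\beta X$ with constant
$\alpha,\beta$. No restriction beyond \eqref{flow} is ever placed on $Y$.

Linearizing \eqref{flow} at a constant background $\bu$ and replacing $\p_x$ by
$p$ gives a matrix series $\sigma(\bu,p)=p\mathcal A+O(p^2)$. The dispersion
relation is
\begin{equation}
 \det\big(\omega-\sigma(\bu,p)\big)=0 .
 \label{dispersion}
\end{equation}
A change of the variables $\bu$ only conjugates $\sigma$. The completion is
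\emph{dispersive} if the determinant in \eqref{dispersion} is not identically
equal to $\det(\omega-p\mathcal A)$. Dissipative terms are allowed by this
definition. We consider two classes of completions.
\begin{itemize}
\item $X$ is of \emph{finite type} if there are an integer $d$ and a
finite-dimensional space $V\subset\C[[p]]$ such that, at every background, the
roots of \eqref{dispersion} satisfy a relation
\begin{equation}
 \sum_{k=0}^{d}q_k(p)\,\omega^k=0,\qquad q_k\in V\ \text{ not all zero}.
 \label{finitetype}
\end{equation}
The $q_k$ may depend on the background in any way.
\item $X$ has \emph{algebraic coefficients} if every coefficient of every $X_d$
is an algebraic function of $u,v$. The series may be infinite.
\end{itemize}
Every evolution system of finite order $n$ is of finite type, with $d=2$ and $V$
the polynomials of degree at most $2n$. So is every lattice
$\bu_t=\mathcal F(\bu(x-n),\dots,\bu(x+n))$ whose Taylor expansion has the form
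\eqref{flow}, with $V$ spanned by $e^{kp}$ for $|k|\le 2n$. Non-evolutionary
equations with an algebraic dispersion relation are included as well.

\section{Arithmetic selection rules}
\label{sec:arith}

For monomials, \eqref{wave} puts the selection rule of \cite{AM} in the form
\begin{equation}
 \{I_{i,j},I_{r,s}\}=0\iff s(s-1)\,i(i-1)=r(r-1)\,j(j-1).
 \label{rule}
\end{equation}
If $r=1<s$, the solutions are all pairs with $i\in\{0,1\}$, and the case $s=1<r$
is symmetric. Let $r,s\ge2$, and write in lowest terms
\begin{equation}
 \kappa=\frac{r(r-1)}{s(s-1)}=\frac AB .
\end{equation}
Apart from $1,u,v,uv$, the conserved monomials are those with $i,j\geq2$ and
$i(i-1)=\kappa\,j(j-1)$. They commute with each other by \eqref{rule}. In the odd
variables $P=2i-1$ and $Q=2j-1$ the condition is
\begin{equation}
 BP^2-AQ^2=B-A,\qquad P,Q\ge3 .
 \label{conic}
\end{equation}
This asks for triangular numbers in a given ratio. The problem goes back to
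Euler, and the method below is the standard one; see \cite{CGP,Pletser} for
integer ratios and \cite{Lenstra} for Pell's equation.

\subsection{The Pell families}

The number $AB$ is a square exactly when $r(r-1)s(s-1)$ is. Suppose it is not.
Pell's equation for $4AB$ gives positive integers $e,f$ with $e^2-ABf^2=1$, $f$
even and $e$ odd. The map
\begin{equation}
 (P,Q)\mapsto(eP+AfQ,\;BfP+eQ)
 \label{unit}
\end{equation}
preserves $BP^2-AQ^2$, keeps both entries odd and increases them. Iterating it
on $(2r-1,2s-1)$ produces infinitely many charges.

\subsection{The exceptional exponents}

Suppose now that $A=a^2$ and $B=b^2$. If $a=b$, then $r=s$ and the solutions are
$i=j$. Otherwise \eqref{conic} becomes
\begin{equation}
 (bP-aQ)(bP+aQ)=b^2-a^2\ne0 ,
 \label{factor}
\end{equation}
and each solution is determined by the divisor $bP+aQ$ of $b^2-a^2$.

Such pairs can be listed. We have $r(r-1)=Dw_1^2$ and $s(s-1)=Dw_2^2$ with the
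same squarefree $D$, and $D>1$ because $r(r-1)$ is not a square. Hence $2r-1$
and $2s-1$ are first coordinates of solutions of $z^2-4Dw^2=1$. These
coordinates are the values $T_k(q)$ of the Chebyshev polynomials at the odd
first coordinate $q\ge3$ of the fundamental solution. Conversely, $T_k(q)$ is
odd for odd $q$, and $T_k(q)^2-1=(q^2-1)U_{k-1}(q)^2$. So any two such values
make $r(r-1)s(s-1)$ a square.

To count the pairs with $r<s\le M$, write $2r-1=T_k(q)$ and $2s-1=T_l(q)$ with
$k<l$. For $l=2$ we get $s=(2r-1)^2$, which gives $\frac12\sqrt M+O(1)$ pairs.
Since $T_l(q)\ge q^l$, the remaining pairs number at most
$\sum_{3\le l\le\log_3 2M}l\,(2M)^{1/l}=O(M^{1/3})$. We have proved the
following.

\begin{theorem}\label{thm:arith}
For integers $r,s\ge2$, the $(r,s)$ model has infinitely many monomial charges
if and only if $r=s$ or $r(r-1)s(s-1)$ is not a square. The pairs with finitely
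many charges are exactly
\[
 2r-1=T_k(q),\qquad 2s-1=T_l(q),\qquad q\ge3\text{ odd},\quad k,l\ge1,\quad k\ne l .
\]
There are $\frac12\sqrt M+O(M^{1/3})$ of them with $r<s\le M$.
\end{theorem}

The first exceptional pair is $(2,9)$. Here \eqref{factor} reads
$(6P-Q)(6P+Q)=35$, which forces $(P,Q)=(3,17)$. The only conserved monomials of
this model are $1,u,v,uv$ and the Hamiltonian density.

\section{The completable models}
\label{sec:exist}

Two known hierarchies complete the models with $r=s$ or $\min(r,s)=1$. We
include the short verifications.

\subsection{The DNLS hierarchy}

Define differential polynomials $w_n$ by the Riccati equation of the
Kaup--Newell problem \cite{KaupNewell},
\begin{equation}
 w=zv-zw_x+uw^2,\qquad w=\sum_{n\ge1}w_nz^n,\qquad H_n=\int dx\,uw_n .
\end{equation}
The charge $H_2=\int dx\,(u^2v^2-uv_x)$ generates the DNLS. The part of $uw_n$
without derivatives is $C_{n-1}(uv)^n$, where $C_{n-1}$ is a Catalan number.
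Thus $H_n/C_{n-1}$ completes the $(n,n)$ model.

To check involution, let $\mathcal H(z)=\int dx\,uw$, and let the series $\beta$
solve $(1-2uw-z\p_x)\beta=u$. Varying the Riccati equation gives
\[
 K:=\frac{\delta\mathcal H}{\delta v}=z\beta,\qquad
 L:=\frac{\delta\mathcal H}{\delta u}=w+\beta w^2 .
\]
With $S=1+2\beta w$, the equations for $w$ and $\beta$ imply
\[
 zK_x=K-zuS,\qquad zL_x=-L+zvS,\qquad zS_x=2(vK-uL).
\]
Let a tilde denote evaluation at $\tilde z$, and let
$\Pi=\{\mathcal H(z),\mathcal H(\tilde z)\}$. Then
\[
 \tilde z\,\Pi=\int dx\,\big(L\tilde K-K\tilde L+\tfrac12z\tilde z\,\tilde SS_x\big).
\]
Adding the same identity with $z$ and $\tilde z$ exchanged gives
$(\tilde z-z)\Pi=0$. Hence all the $H_n$ commute.

The quadratic part of $H_n$ is $(-1)^{n-1}\int dx\,uv_{n-1}$. For $n\ge2$ and
$\bu=0$ we therefore have $\mathcal A=0$ and
$\sigma=\mathrm{diag}(p^n,(-1)^{n-1}p^n)$. The coefficients are polynomials, so
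the completion is dispersive on every polydisc.

\subsection{The Burgers hierarchy}

For $r=1$ take
\begin{equation}
 H_n=\int dx\,uG_n,\qquad G_n=(\p_x+v)^n\,1=v^n+\dots+v_{n-1}.
\end{equation}
The induced flows $v_{t_n}=(G_n)_x$ form the Burgers hierarchy. Under
$v=\psi_x/\psi$ we have $G_n=(\p_x^n\psi)/\psi$, and the flows come from
$\psi_{t_n}=\p_x^n\psi$. Thus $\p_{t_k}G_n=G_{n+k}-G_nG_k$, and
\[
 \{H_n,H_k\}=\int dx\,u\,(\p_{t_k}G_n-\p_{t_n}G_k)=0 .
\]
The charge $H_n$ completes the $(1,n)$ model. Its quadratic part shows, as
before, that the completion is dispersive for $n\ge2$. Exchanging $u$ and $v$
treats $s=1$.

\section{Dispersive selection rules}
\label{sec:disp}

We turn to $r,s\ge2$ with $r\ne s$, so that $\kappa\ne1$. Our aim is to show
that a dispersive completion in either class of Section~\ref{sec:frame} has only
trivial symmetries.

\subsection{The Riemann invariants}

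Put $E=u^{r-1}v^{s-1}$. The $(r,s)$ model is
\begin{align*}
 (\log u)_t&=E\,[\,rs\,(\log u)_x+s(s-1)(\log v)_x\,],\\
 (\log v)_t&=E\,[\,r(r-1)(\log u)_x+rs\,(\log v)_x\,].
\end{align*}
With $\theta=\sqrt\kappa$ and $R_\pm=\theta\log u\pm\log v$ it becomes diagonal,
\begin{equation}
 \p_tR_\pm=\lambda_\pm\,\p_xR_\pm,\qquad
 \lambda_\pm=s\,[\,r\pm\theta(s-1)\,]\,E .
 \label{diag}
\end{equation}
The coordinate derivatives are
$\p_\pm=\p/\p R_\pm=(u\p_u\pm\theta v\p_v)/2\theta$. For any diagonal system
define
\begin{equation}
 a_\pm=\frac{\p_\mp\lambda_\pm}{\lambda_\mp-\lambda_\pm},\qquad
 N_\pm=\p_\pm\lambda_\pm .
 \label{aN}
\end{equation}
Using $r(r-1)=\theta^2s(s-1)$ we find
\begin{equation}
 a_\pm=\frac{1\mp\theta}{4\theta},\qquad
 N_\pm=\tfrac12s(s-1)\,[\,\theta(2s-1)\pm(2r-1)\,]\,E .
 \label{aNmono}
\end{equation}
The product of the two square brackets is $\kappa-1\ne0$. The system therefore
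has the following properties, besides $\lambda_+\ne\lambda_-$.
\begin{itemize}
\item[(A)] $a_+$ and $a_-$ are nonzero constants.
\item[(B)] Each of $N_+,N_-$ is a nonzero finite linear combination of
exponentials $e^{\alpha R_++\beta R_-}$.
\end{itemize}
Except in Section~\ref{sec:log}, we use only these properties. We work in the
variables $R_\pm$, on a polydisc where $N_\pm$ and $\lambda_+-\lambda_-$ have no
zeros.

\subsection{The leading term of a symmetry}
\label{sec:lead}

We first show that no nonzero $Z$ of degree $d\ge2$ commutes with $X_1$. The
scalar analogue is well known, see \cite{LZ}. Write $R_{i,k}=\p_x^kR_i$, and let
$j$ be the index opposite to $i$. The symmetry equation is
\begin{equation}
 (\p_t-\lambda_i\p_x)Z_i=R_{i,1}\,(N_iZ_i+Z_j\,\p_j\lambda_i),
 \label{symeq}
\end{equation}
with total derivatives taken along \eqref{diag}. Count in each monomial the
factors $R_{\pm,k}$ with $k\ge1$. Let $n\geq1$ be the least count occurring in
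$Z$, and let $W_i$ be the part of $Z_i$ with $n$ factors.

The terms of \eqref{symeq} with $n$ factors give
\[
 (\lambda_j-\lambda_i)\sum_{k\ge1}R_{j,k+1}\frac{\p W_i}{\p R_{j,k}}=0 .
\]
Looking at the highest derivative, we see that $W_i$ contains no $R_{j,k}$ with
$k\ge1$. Now set all these $R_{j,k}$ to zero, which is compatible with $\p_t$
and $\p_x$. Then $W_j$ vanishes, and $\p_t-\lambda_i\p_x$ annihilates $\cO$. The
terms with $n+1$ factors give $\Delta W_i=R_{i,1}W_i$, where $\Delta$ is the
$\cO$-linear derivation
\[
 \Delta R_{i,k}=\sum_{l=1}^k\binom kl R_{i,l}R_{i,k+1-l}.
\]
We have $\Delta R_{i,1}=R_{i,1}^2$. For $k\ge2$, $\Delta R_{i,k}$ is
$(k+1)R_{i,1}R_{i,k}$ plus terms free of $R_{i,1}$. So $\Delta-R_{i,1}$
multiplies a monomial of degree $d$ with $b$ factors other than $R_{i,1}$ by
$(d+b-1)R_{i,1}$, up to terms with a lower power of $R_{i,1}$. Since $d+b-1>0$,
the terms of $W_i$ with the highest power of $R_{i,1}$ cannot cancel. Hence
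$W_+=W_-=0$, a contradiction.

If $Y$ is a symmetry of $X$ with $Y_1=\alpha\bu_x+\beta X_1$, the lowest term of
$Y-\alpha\bu_x-\beta X$ would be such a $Z$. Therefore
\begin{equation}
 Y\text{ is nontrivial}\ \Longrightarrow\ Y_1\notin\C\,\bu_x+\C\,X_1 .
 \label{nontrivial}
\end{equation}

\subsection{The wave number as a conserved density}

From here to the end of Section~\ref{sec:bessel}, assume that $X$ is a
dispersive completion with a nontrivial symmetry $Y$. Linearizing $[X,Y]=0$
gives the operator identity
\[
 D_X(Y_*)-D_Y(X_*)+Y_*X_*-X_*Y_*=0 ,
\]
where $X_*,Y_*$ are the Fr\'echet derivatives and $D_X,D_Y$ act on their
coefficients. Expand the symbols of $X_*$ and $Y_*$ by degree as
$\sigma+\sigma_1+\cdots$ and $\rho+\rho_1+\cdots$. Degrees zero and one give
\begin{equation}
 [\rho,\sigma]=0,\qquad
 \rho_t-\sigma_{t'}+\rho_p\sigma_x-\sigma_p\rho_x+[\rho,\sigma_1]+[\rho_1,\sigma]=0,
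 \label{symbols}
\end{equation}
where $t$ and $t'$ refer to the dispersionless flows $X_1$ and $Y_1$.

Since $\lambda_+\ne\lambda_-$, a matrix $T=1+O(p)$ over $\cO[[p]]$ brings
$\sigma$ to the form $\Lambda=\mathrm{diag}(\omega_+,\omega_-)$ with
$\omega_\pm=\lambda_\pm p+O(p^2)$. By the first equation, it also brings $\rho$
to a diagonal form $\Gamma=\mathrm{diag}(\chi_+,\chi_-)$. In particular $Y_1$ is
diagonal, with speeds $\mu_\pm$ given by $\chi_\pm=\mu_\pm p+O(p^2)$.

Conjugate the second equation by $T$ and take its diagonal. For each derivative
$\p$ we have $T^{-1}(\p\sigma)T=\p\Lambda+[T^{-1}\p T,\Lambda]$, and likewise
for $\rho$. A commutator with a diagonal matrix has zero diagonal. The only
terms with $T$ that remain are
\[
 [T^{-1}T_p,\Gamma]\,[T^{-1}T_x,\Lambda]-[T^{-1}T_p,\Lambda]\,[T^{-1}T_x,\Gamma].
\]
Their diagonal entries cancel, because both products contain the same factor
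$(\omega_+-\omega_-)(\chi_+-\chi_-)$. Each branch therefore satisfies
$\chi_t-\omega_{t'}+\chi_p\omega_x-\omega_p\chi_x=0$. The coefficients of
$\p_xR_i$ give
\begin{equation}
 (\lambda_i-\omega_p)\,\p_i\chi=(\mu_i-\chi_p)\,\p_i\omega,\qquad i=\pm .
 \label{key}
\end{equation}
The terms linear in $p$, for the two branches, are Tsarev's equations
\begin{equation}
 \p_\mp\mu_\pm=a_\pm(\mu_\mp-\mu_\pm).
 \label{tsarev}
\end{equation}

At least one branch is nonlinear in $p$. Our assumptions are symmetric in $\pm$,
so we may take
\begin{equation}
 \omega=\omega_+=\lambda_+p+c\,p^{m+1}+\cdots,\qquad m\ge1,
\end{equation}
and shrink the polydisc so that $c$ has no zeros. Write $\chi=\chi_+$ and
$N=N_+$. On the integral domain $\cO((p))$ define the derivations
\begin{equation}
 D_i=\p_i+\Phi_i\,\p_p,\qquad \Phi_i=\frac{\p_i\omega}{\lambda_i-\omega_p}.
\end{equation}
The $\Phi_i$ are the right-hand sides of the wave number equations of
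\cite{SK,KS}. Their leading terms are
\begin{equation}
 \Phi_+=-\frac{N}{(m+1)c}\,p^{1-m}\,(1+O(p)),\qquad \Phi_-=O(p).
 \label{Phi}
\end{equation}
By the definition and by \eqref{key},
\begin{equation}
 D_ip=\Phi_i,\qquad D_i\omega=\lambda_i\Phi_i,\qquad D_i\chi=\mu_i\Phi_i .
 \label{Dact}
\end{equation}

Introduce
\[
 E_1=D_+\Phi_--a_+\Phi_+-a_-\Phi_-,\qquad E_2=D_-\Phi_+-a_+\Phi_+-a_-\Phi_- ,
\]
so that $[D_+,D_-]=(E_1-E_2)\p_p$. Apply this commutator to $\omega$ and to
$\chi$. Equations \eqref{aN}, \eqref{tsarev} and \eqref{Dact} give
\begin{equation}
 (\lambda_--\omega_p)E_1=(\lambda_+-\omega_p)E_2,\qquad
 (\mu_--\chi_p)E_1=(\mu_+-\chi_p)E_2 .
 \label{linsys}
\end{equation}
By \eqref{key}, $\mu_+-\chi_p=(\lambda_+-\omega_p)(\p_+\mu_+/N+O(p))$. Up to
sign, the determinant of \eqref{linsys} is therefore
\begin{equation}
 (\lambda_+-\omega_p)\left[(\lambda_--\lambda_+)\frac{\p_+\mu_+}{N}
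 -(\mu_--\mu_+)+O(p)\right].
 \label{det}
\end{equation}

Suppose that the leading term in the bracket vanishes identically, and put
$\beta=(\mu_+-\mu_-)/(\lambda_+-\lambda_-)$. Together with \eqref{tsarev}, this
gives
\[
 d\mu_+=\beta\,d\lambda_+,\qquad \p_+\mu_-=\beta\,\p_+\lambda_- .
\]
Differentiating $\mu_+-\mu_-=\beta(\lambda_+-\lambda_-)$ shows that
$\p_+\beta=0$. Then $d\beta\wedge d\lambda_+=0$ and $N\ne0$ show that
$\p_-\beta=0$. Hence $\mu_\pm=\alpha+\beta\lambda_\pm$ with constant
$\alpha,\beta$, contrary to \eqref{nontrivial}.

So \eqref{det} is nonzero and $E_1=E_2=0$. We obtain
\begin{equation}
 [D_+,D_-]=0,\qquad D_+D_-p=a_+D_+p+a_-D_-p .
 \label{flat}
\end{equation}
The first equation is the asymptotic integrability condition. The second says
that, along the integral surfaces of $D_\pm$, the wave number is a conserved
density of \eqref{diag}. The symmetry $Y$ is not needed any further.

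\subsection{The Klein--Gordon equation}

By \eqref{Phi}, $D_+$ lowers the order of any nonzero element of $p\,\cO[[p]]$
by exactly $m$. In particular it is injective there. The equation $D_+\psi=1$
can be written as $\psi_p=(1-\p_+\psi)/\Phi_+$. It determines recursively a
series
\[
 \psi=-\frac{(m+1)c}{mN}\,p^m+O(p^{m+1}).
\]
Since $D_-\psi\in p\,\cO[[p]]$ and $D_+D_-\psi=D_-1=0$, we have $D_-\psi=0$. Take
$\tau=\psi^{1/m}$ as a formal coordinate in place of $p$. In the variables
$(R_+,R_-,\tau)$,
\begin{equation}
 D_-=\p_-,\qquad D_+=\p_++\nu\,\tau^{1-m}\p_\tau,\qquad \nu=1/m .
 \label{straight}
\end{equation}

By (A), the substitution
\begin{equation}
 p=y\,g,\qquad y=e^{a_-R_++a_+R_-},\qquad g=\sum_{n\ge1}g_n(R_+,R_-)\,\tau^n
\end{equation}
turns \eqref{flat} into the Klein--Gordon equation $D_+D_-g=a_+a_-\,g$. The
coefficient $g_1$ has no zeros. With $g_n=0$ for $n\le0$, the equation reads
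\begin{equation}
 n\nu\,\p_-g_n=a_+a_-\,g_{n-m}-\p_+\p_-g_{n-m},\qquad n\ge1 .
 \label{recursion}
\end{equation}
Thus $g_1$ depends only on $R_+$. By induction, $g_n$ is a polynomial in $R_-$
of degree at most $(n-1)/m$, with coefficients analytic in $R_+$.

Let $\gamma_k$ be the coefficient of $R_-^k$ in $g_{1+km}$. The last term of
\eqref{recursion} has too low a degree to affect it, so
$k(k+\nu)\gamma_k=a_+a_-\gamma_{k-1}$. In Pochhammer's notation,
\begin{equation}
 \gamma_k=\frac{(a_+a_-)^k}{k!\,(1+\nu)_k}\,g_1 .
 \label{gamma}
\end{equation}
These coefficients depend on the completion only through $m$ and the common
factor $g_1$. Both obstructions come from this fact.

\subsection{The logarithmic obstruction}
\label{sec:log}

Suppose that $X$ completes a monomial model and has algebraic coefficients. In
this case $y=\sqrt{uv}$. The coefficients of $\omega$, $\Phi_\pm$, $\psi$, $\tau$
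and $g$ were obtained by algebraic operations and by applying $\p_\pm$. No
integration in $u$ or $v$ was used, so they are all algebraic functions of
$u,v$. For $n=m+1$, equation \eqref{recursion} gives
\begin{equation}
 \p_-b=1,\qquad b=\frac{1+\nu}{a_+a_-}\,\frac{g_{m+1}}{g_1}.
 \label{logeq}
\end{equation}

The function $b$ lies in a finite extension of $\C(u,v)$, and derivations
commute with the trace. The normalized trace of $b$ is therefore a rational
solution of $\p_-b=1$. Expand it in the field $\C((u))((v))$. The operator
$\p_-$ multiplies $u^kv^l$ by $(k-\theta l)/2\theta$, so its image has zero
constant term. This contradicts \eqref{logeq}. The same argument works for
$\p_+$ if the nonlinear branch is $\omega_-$.

\subsection{The Bessel obstruction}
\label{sec:bessel}

Suppose instead that $X$ is of finite type, with arbitrary analytic
coefficients. We continue the dispersion relation to large $R_-$ and take a
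scaling limit.

Put $\zeta=\omega-\lambda_+p$. By \eqref{Dact}, $D_+\zeta=-Np$. By (B), we can
write $N=\sum_\ell N_\ell$ with
$N_\ell=c_\ell e^{\alpha_\ell R_++\beta_\ell R_-}$, where $c_\ell\neq0$ and the
pairs $(\alpha_\ell,\beta_\ell)$ are distinct. Since $D_+$ is injective on
$\tau\,\cO[[\tau]]$,
\begin{equation}
 \zeta=-y\sum_\ell N_\ell\,h^{(\ell)},\qquad
 (D_++a_-+\alpha_\ell)\,h^{(\ell)}=g,\qquad
 h^{(\ell)}=\sum_{n>m}h_n^{(\ell)}\tau^n .
 \label{zeta}
\end{equation}
The coefficients are determined by
\[
 n\nu\,h^{(\ell)}_n=g_{n-m}-(\p_++a_-+\alpha_\ell)\,h^{(\ell)}_{n-m}.
\]
By induction, $h_n^{(\ell)}$ is a polynomial in $R_-$ of degree at most
$(n-m-1)/m$. The coefficient of $R_-^k$ in $h^{(\ell)}_{1+(k+1)m}$ is
$\gamma_k/(k+1+\nu)$, for every $\ell$.

Fix a value of $R_+$ at which
$\sum_{\beta_\ell=\beta}c_\ell e^{\alpha_\ell R_+}\ne0$ for each $\beta$ that
occurs. Every coefficient of the series $p(\tau)$ and $\zeta(\tau)$ is now an
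entire function of $R_-$.

Substitute $\omega=\zeta+\lambda_+p$ in \eqref{finitetype}. This gives a nonzero
relation of degree at most $d$ in $\zeta$, with coefficients in the fixed space
$V+pV+\dots+p^dV$. Choose a basis of this space of the form
$f_j=p^{n_j}(1+O(p))$, with distinct $n_j$. For all $R_-$ in a disc, the
finitely many series
\begin{equation}
 f_j(p(\tau))\,\zeta(\tau)^k,\qquad 0\le k\le d,
 \label{family}
\end{equation}
are linearly dependent over $\C$. Equivalently, all maximal minors of the matrix
of their Taylor coefficients vanish. The minors are entire in $R_-$, so they
vanish for every $R_-\in\C$.

Let $R_-\to\infty$ along a ray on which $\mathrm{Re}(a_+R_-)\to-\infty$ and on
which distinct numbers $\beta_\ell$ give distinct values of
$\mathrm{Re}(\beta_\ell R_-)$. Such rays exist because $a_+\ne0$. Then $y\to0$,
and one exponential in $R_-$ dominates $N$. Hence $N$ is eventually nonzero and
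the ratios $N_\ell/N$ are bounded. Set
\[
 \tau=\delta z,\qquad \delta^m=\frac1{a_+a_-R_-},\qquad
 \varepsilon=y\,\delta\,g_1\longrightarrow0 .
\]
By the degree bounds, only the top coefficients \eqref{gamma} survive the limit.
Using also $\sum_\ell N_\ell/N=1$, we find, coefficient by coefficient in $z$,
\begin{align}
 \frac p\varepsilon&\longrightarrow
 G(z)=\sum_{k\ge0}\frac{z^{1+km}}{k!\,(1+\nu)_k},\\
 -\frac{\zeta}{N\varepsilon\delta^m}&\longrightarrow
 F(z)=\sum_{k\ge0}\frac{z^{1+(k+1)m}}{k!\,(1+\nu)_{k+1}} .
\end{align}
Since $\varepsilon\to0$, we also have $f_j(p)/\varepsilon^{n_j}\to G^{n_j}$.
Rescaling $\tau$ and the members of \eqref{family} does not affect the vanishing
of the minors. In the limit the series $G^{n_j}F^k$ are therefore linearly
dependent. In other words,
\begin{equation}
 \mathcal P(G,F)=0
 \label{algdep}
\end{equation}
for a nonzero polynomial $\mathcal P$ with constant coefficients.

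Both $G$ and $F$ are entire, and $G\ne0$. Dividing \eqref{algdep} by a power of
$G$, we may assume that $\mathcal P(0,\cdot)$ is a nonzero polynomial. Then $F$
takes only finitely many values on the zeros of $G$. However, for
$z=e^{i\pi\nu}(t/2)^{2\nu}$ with $t>0$,
\begin{equation}
 G=e^{i\pi\nu}\,\Gamma(1+\nu)\,(t/2)^{\nu}J_\nu(t),\qquad
 F=-e^{i\pi\nu}\,\Gamma(1+\nu)\,(t/2)^{\nu+1}J_{\nu+1}(t).
\end{equation}
With $\vartheta=t-\nu\pi/2-\pi/4$, the Bessel functions satisfy
\cite[\S7.21]{Watson}
\[
 J_\nu(t)=\sqrt{\tfrac2{\pi t}}\,\big(\cos\vartheta+O(t^{-1})\big),\qquad
 J_{\nu+1}(t)=\sqrt{\tfrac2{\pi t}}\,\big(\sin\vartheta+O(t^{-1})\big).
\]
So $J_\nu$ has an unbounded sequence of positive zeros, and along it $|F|$ grows
like $t^{\nu+1/2}$. This contradiction completes the argument.

\subsection{The classification}

The Bessel obstruction used only (A) and (B), so we can state it in general.

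\begin{theorem}\label{thm:general}
Let a two-component diagonal system with distinct speeds satisfy \textup{(A)}
and \textup{(B)}. Then every dispersive completion of finite type has only
trivial symmetries.
\end{theorem}

Combining it with Sections~\ref{sec:exist} and \ref{sec:log} gives the main
result.

\begin{theorem}\label{thm:main}
Let $r,s$ be positive integers with $(r,s)\ne(1,1)$.
\begin{itemize}
\item If $r=s$ or $\min(r,s)=1$, the $(r,s)$ model has a polynomial Hamiltonian
dispersive completion of finite order with infinitely many commuting charges.
\item Otherwise, every dispersive completion that is of finite type or has
algebraic coefficients has only trivial symmetries. If such a completion is
generated by a local Hamiltonian $H$ through \eqref{bracket}, its local charges
are, up to constants, the linear combinations of
\[
 \int dx\,u,\qquad \int dx\,v,\qquad \int dx\,uv,\qquad H .
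\]
\end{itemize}
\end{theorem}

Only the statement about charges remains to be checked. A local charge, which
may be a formal series, generates a symmetry $\alpha\bu_x+\beta X$. Subtracting
$\alpha\int dx\,uv+\beta H$ leaves a functional with constant variational
derivatives. Up to a constant, this is a combination of $\int dx\,u$ and
$\int dx\,v$.

As an example, adding the DNLS terms to the Pell model gives
\begin{equation}
 u_t=u_{xx}+3(u^2v^2)_x,\qquad v_t=-v_{xx}+2(uv^3)_x .
\end{equation}
This system has no higher symmetry, and no further terms of finite order can
restore one while keeping it dispersive. For $r=s$, on the other hand,
\eqref{aNmono} gives $a_+=0$. The mass term of the Klein--Gordon equation
disappears, in agreement with Section~\ref{sec:exist}.

Changing the Hamiltonian within its family does not help. Take a nonzero finite
linear combination of charges $I_{i,j}$ with $i,j\ge2$ and the same
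$\kappa\ne1$. Its speeds are the corresponding combinations of \eqref{diag}. The
constants $a_\pm$ are unchanged, and $N_\pm$ are nonzero sums of exponentials.
Hence the second part of Theorem~\ref{thm:main} holds for this Hamiltonian too.

Nor does it help to allow symmetries with a term $Y_0$ of degree zero. Such a
term commutes with $X_1$, so its components are $Y_{0,\pm}(R_\pm)$ and it
annihilates $\lambda_+$. This fixes the nonzero ratio of the two components, and
hence fixes $Y_0$ up to a constant factor. The symmetry algebra then has
dimension at most three.

\subsection{The isothermal gas}

Theorem~\ref{thm:general} also applies outside the monomial family. The
isothermal gas
\[
 \varrho_t+(\varrho w)_x=0,\qquad w_t+ww_x+\varrho_x/\varrho=0
\]
has $R_\pm=w\pm\log\varrho$ and $\lambda_\pm=-(w\pm1)$. Therefore
$a_\pm=\mp\frac14$ and $N_\pm=-\frac12$, so (A) and (B) hold.

Adding the capillary term $(\mathcal K\varrho_{xx}+\frac12\mathcal K'\varrho_x^2)_x$
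to the right-hand side of the second equation gives the Euler--Korteweg system.
Its dispersion relation is $(\omega+wp)^2=p^2-\varrho\,\mathcal K(\varrho)p^4$.
It has only trivial symmetries for every analytic $\mathcal K\not\equiv0$, which
includes the hydrodynamic form of the logarithmic Schr\"odinger equation.

The same holds for ion-acoustic waves, where $\varrho_x/\varrho$ is replaced by
$\varphi_x$ and $\varphi=\log\varrho+\cdots$ is the formal solution of
$e^\varphi-\varphi_{xx}=\varrho$. The dispersion relation
$(\varrho-p^2)(\omega+wp)^2=\varrho p^2$ is again of finite type.

\section{Conclusion}
\label{sec:concl}

Two different rules govern the monomial Hamiltonians with $r,s\geq2$. The
arithmetic rule is weak: infinitely many monomial charges exist except for a
sparse set of Chebyshev pairs. The dispersive rule is strong: an integrable
completion of finite type, or with algebraic coefficients, exists only for
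$r=s$. In particular the Pell model of \cite{AM} is not the dispersionless limit
of an integrable dispersive differential or lattice equation in the sense of
Section~\ref{sec:frame}. The obstruction is the constant
$a_+a_-=(1-\kappa)/16\kappa$, and it is present whether or not $\kappa$ is a
square.

The theorems leave two kinds of completion untouched. The first consists of
formal series that are neither of finite type nor algebraic. For these,
\eqref{logeq} and \eqref{gamma} are necessary conditions for integrability. The
second consists of completions whose dispersion relation is exactly linear. This
class contains the Miura transforms of the dispersionless model itself, and we
do not claim that it contains nothing else.

The derivation of \eqref{flat} requires only distinct speeds and
$N_\pm\ne0$. It would be interesting to apply the scaling argument to systems
with nonconstant $a_\pm$, and to systems with more than two fields.

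\end{document}
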